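\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Sob}{\mathcal S}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\rf}{\mathfrak r}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}

\title[Equidistribution of closed $\SO(2,1)$-orbits]{The exponent of equidistribution for closed $\SO(2,1)$-orbits lies between $1/20$ and $1/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

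\begin{document}

\begin{abstract}
A union of closed $\SO(2,1)$-orbits in $\SL_3(\R)/\SL_3(\Z)$ of total volume $M$ is shown to contain an orbit which is equidistributed with error $M^{-1/20+\eps}$. The exponent cannot be raised above $1/9$. More precisely, the series $\sum\vol(Y)\Delta(Y)^\sigma$, taken over all closed orbits $Y$ with $\Delta(Y)$ the discrepancy, converges for $\sigma>20$ and diverges for $\sigma=9$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $H=\SO(B)$, where $B(v)=2v_1v_3-v_2^2$. This group acts on the space $X=\SL_3(\R)/\SL_3(\Z)$ of unimodular lattices, whose invariant probability measure we call $m$. Every closed $H$-orbit $Y$ has finite volume $\vol(Y)$ and carries an $H$-invariant probability measure $\mu_Y$. By the work of Dani and Margulis~\cite{DM}, which grew out of Margulis' proof of the Oppenheim conjecture, infinitely many closed orbits always have a dense union. The theorems of Ratner~\cite{Ra} and of Mozes and Shah~\cite{MS} give more: $\mu_Y\to m$ along any sequence of distinct closed orbits.

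Einsiedler, Margulis and Venkatesh~\cite{EMV} proved that this convergence has a polynomial rate. Their theorem has since been extended to much more general settings, with unspecified exponents~\cite{ELMW,Wi}. In the present case Mohammadi~\cite{Mo} computed an exponent. He showed that a finite union $\A$ of closed orbits, of large total volume $\vol(\A)$, contains an orbit $Y$ with
\begin{equation}\label{eq:rate}
|\mu_Y(f)-m(f)|\le c\,\Sob_{20}(f)\vol(\A)^{-\delta}\qquad\text{for all }f\in C_c^\infty(X),
\end{equation}
where $\delta=10^{-7}$ and $\Sob_{20}$ is the Sobolev norm recalled in Section~\ref{sec:notation}. His application was to the Markov spectrum of ternary forms. That counting problem has now been solved by arithmetic methods~\cite{GGSW}, which do not address the exponent in~\eqref{eq:rate}.

Define the discrepancy of a closed orbit by
\[
\Delta(Y)=\sup\{|\mu_Y(f)-m(f)|:\ f\in C_c^\infty(X),\ \Sob_{20}(f)\le1\}.
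\]

\begin{thm}\label{thm:main}
For every $\eps>0$ and every finite union $\A$ of closed $H$-orbits,
\begin{equation}\label{eq:main}
\sum_{Y\subset\A}\vol(Y)\,\Delta(Y)^{20}\ll_\eps\vol(\A)^\eps .
\end{equation}
In particular:
\begin{itemize}
\item[(i)] for every $\delta<1/20$ there is $c=c(\delta)$ such that every nonempty $\A$ contains an orbit satisfying~\eqref{eq:rate};
\item[(ii)] the series $\sum_Y\vol(Y)\Delta(Y)^\sigma$, over all closed orbits, converges for every $\sigma>20$.
\end{itemize}
\end{thm}

Thus the exponent is controlled by the total volume for all orbits at once, and not only for one of them. For instance, at most $O_\eps(V^{20\beta-1+\eps})$ orbits with volume in $[V,2V]$ have discrepancy above $V^{-\beta}$, for $0<\beta\le 1$.

One might hope for square root cancellation, that is, for $\delta=1/2-\eps$ in the case of a single orbit. This is far from true.

\begin{thm}\label{thm:lower}
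There are a function $f\in C_c^\infty(X)$ and distinct closed orbits $Y_p$, one for each large prime $p$, such that
\[
\vol(Y_p)\asymp p^2\qquad\text{and}\qquad|\mu_{Y_p}(f)-m(f)|\gg p^{-1/3}.
\]
Consequently $\sum_Y\vol(Y)\Delta(Y)^9=\infty$, and~\eqref{eq:rate} is false for every $\delta>1/9$. For single orbits it is false for every $\delta>1/6$. The last two assertions hold with any norm in place of $\Sob_{20}$.
\end{thm}

The best exponent in~\eqref{eq:rate} therefore lies in $[1/20,1/9]$. We do not determine it. Remark~\ref{rem:sharp} shows that the estimate behind Theorem~\ref{thm:main} cannot be extended to higher moments.

As in~\cite{EMV,Mo}, we first show that $\mu_Y$ is almost invariant under $\SL_3(\R)$ and then use the spectral gap of $X$. The extra invariance again comes from the polynomial divergence of unipotent orbits, an idea of Margulis and Ratner. However, we do not look for a pair of nearby generic points. A small displacement of the base point twists a unipotent ergodic integral by a quartic polynomial, so such integrals behave like Weyl sums of degree four. The decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG} then bounds their twentieth moment, and each closed orbit contributes about $\vol(Y)\Delta(Y)^{20}$ to that moment. The final passage to $m$ costs only a logarithm.

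Decoupling has been used in effective equidistribution before, through the projection theorem of Gan, Guo and Wang~\cite{GGW}; see Lindenstrauss, Mohammadi, Wang and Yang~\cite{LMWY}. The device of cutting a cone into thin slabs, each close to a curve, is that of Pramanik and Seeger~\cite{PS}. The orbits in Theorem~\ref{thm:lower} are Hecke translates of $H\Z^3$, and their bias comes from the cusps of that orbit.

\section{Notation and preliminaries}\label{sec:notation}

Put $G=\SL_3(\R)$ and $\Gamma=\SL_3(\Z)$, and let $J$ be the symmetric matrix of $B$, so that $\det J=1$. The group $H$ contains
\[
a_t=\diag(e^t,1,e^{-t}),\qquad u_s=\exp(sU),\quad U=E_{12}+E_{23}.
\]
We have $\gf=\hf\oplus\rf$, where $\rf=\{W\in\gf: JW\text{ is symmetric}\}$ is an irreducible $\Ad(H)$-module. Choose a basis $Z_0,\dots,Z_4$ of $\rf$ with $Z_0=E_{13}$ and
\[
\Ad(a_t)Z_k=e^{(2-k)t}Z_k,\qquad [U,Z_k]=Z_{k-1}\quad(Z_{-1}=0).
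\]
We write $Z$ for $Z_0$. A Euclidean norm on $\gf$ defines a right invariant metric $d$ on $G$, and the volume $\vol$ on $H$-orbits. The letter $\A$ always denotes a nonempty finite union of closed orbits, and $M=\vol(\A)$.

For a function $f$ on $X$, set $f^g(x)=f(gx)$ and $Wf=\frac{d}{d\tau}f^{\exp(\tau W)}|_{\tau=0}$. The letter $D$ denotes a monomial in a fixed basis of $\gf$. Let $\mathcal B$ be the space of smooth $f$ for which every $Df$ is bounded, and put $\|f\|_{C^k}=\max_{\deg D\le k}\|Df\|_\infty$. Then
\[
\|f^g\|_{C^k}\ll\|\Ad(g)\|^k\|f\|_{C^k},\qquad |f(gx)-f(g'x)|\ll d(g,g')\|f\|_{C^1}.
\]
Lebesgue norms on $X$ are taken with respect to $m$.

Let $\alpha_1(x)$ be the reciprocal of the length of a shortest nonzero vector of $x$, and let $\Sf(R)=\{x:\alpha_1(x)\le R\}$. As in~\cite{EMV,Mo},
\[
\Sob_k(f)^2=\sum_{\deg D\le k}\|\alpha_1^kDf\|_2^2.
\]
Let $\Omega$ be the unit ball of $G$. By reduction theory the fibres of $\Omega\to\Omega x$ have $O(\alpha_1(x)^6)$ elements. The Sobolev inequality in dimension $8$ therefore gives
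\begin{equation}\label{eq:sob}
|f(x)|\ll\alpha_1(x)^3\sum_{\deg D\le5}\|Df\|_{L^2(\Omega x)}.
\end{equation}
Hence $|Df(x)|\ll\alpha_1(x)^{3-k}\Sob_k(f)$ when $\deg D\le k-5$. In particular $\|f\|_{C^4}\ll\Sob_9(f)$. If $\{e_i\}$ is orthonormal for $\Sob_{20}$, Bessel's inequality gives $\sum_i|De_i(x)|^2\ll\alpha_1(x)^{-34}$ for $\deg D\le9$. As $\alpha_1\gg1$, we obtain
\begin{equation}\label{eq:trace}
\sum_i\Sob_9(e_i)^2\ll1.
\end{equation}
This is a relative trace estimate of the kind used in~\cite{BR,EMV}.

We shall use the following consequence of the nondivergence theorem of Kleinbock and Margulis~\cite{KM}; see~\cite[Lemma 2.1]{Mo}. There is $\kappa\in(0,1)$ such that, for every closed orbit $Y$,
\begin{equation}\label{eq:nondiv}
\mu_Y(X\setminus\Sf(R))\ll R^{-\kappa}.
\end{equation}
Fix a compact set $X_0$ with $\mu_Y(X_0)\ge1/2$ for all $Y$. Since every closed orbit meets $X_0$, we have $\vol(Y)\gg1$.

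The next lemma is a special case of the comparison between volume and discriminant in~\cite[\S17]{EMV}. We give a short proof.

\begin{lem}\label{lem:height}
If $g\Z^3$ lies on a closed orbit of volume $V$, then $g^TJg$ is proportional to an integral matrix $Q$ with $1\le|\det Q|\ll V^{60}$.
\end{lem}

\begin{proof}
The assertion depends only on $Hg\Gamma$, so we may choose the point on the orbit $Y$. Let $(r)_k$ be the $Z_k$-coordinate of $r\in\rf$. By irreducibility there are $k_1,\dots,k_5\in H$ such that the functionals $r\mapsto(\Ad(k_i)r)_4$ form a basis of $\rf^*$. Let $O$ be the unit ball of $H$.

If $s_0$ is a large constant, then no five elements
\[
\gamma_i=o_i^{-1}k_i^{-1}u_{s_i}k_i\qquad(o_i\in O,\ s_i\ge s_0)
\]
have a common fixed unit vector $r\in\rf$. Indeed, such a vector would satisfy $\|\Ad(u_{s_i}k_i)r\|\ll1$. Since $(\Ad(u_s)r')_3=(r')_3+s\,(r')_4$, this gives $(\Ad(k_i)r)_4\ll1/s_0$ for all $i$, which is impossible.

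Partition $Y\cap X_0$ into $O(V)$ measurable pieces, so that two points of the same piece differ by an element of $O$. For a probability preserving map, the points of a set which do not return to it within $n$ steps have measure at most $1/n$. Apply this to each piece and each of the maps $k_i^{-1}u_{s_0}k_i$, with $n$ a large multiple of $V$. We find $x=g\Z^3\in Y\cap X_0$, with $g$ bounded, which is fixed by elements $\gamma_1,\dots,\gamma_5$ as above with $s_i\ll V$. The matrices $g^{-1}\gamma_ig$ lie in $\Gamma$ and have entries $O(V^2)$.

Any symmetric matrix can be written as $g^TJWg$ with $W\in\R I\oplus\rf$. The corresponding form is preserved by all $g^{-1}\gamma_ig$ exactly when $W$ commutes with all $\gamma_i$, that is, when $W$ is scalar. So $\R\,g^TJg$ is the solution space of an integral linear system of rank $5$ with coefficients $O(V^4)$. Cramer's rule gives a nonzero integral solution with entries $O(V^{20})$.
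\end{proof}

\begin{lem}\label{lem:thick}
There is a constant $C_1\ge1$ such that, if $R\ge M+2$ and $\rho\le R^{-C_1}$, then for every Borel function $\Phi\ge0$
\[
\int_{r\in\rf,\ \|r\|\le\rho}\int_{\A\cap\Sf(R)}\Phi(\exp(r)x)\,d\!\vol(x)\,dr\ll m(\Phi).
\]
\end{lem}

\begin{proof}
The Jacobian of $(r,x)\mapsto\exp(r)x$ depends only on $r$, and is $\asymp1$ for small $r$. So it suffices to show that this map is injective on the domain of integration.

Suppose that $\exp(r)x=\exp(r')x'$. Write $x=g\Z^3$, where $g$ has entries $O(R^2)$. Then $x'=g'\Z^3$ with $g'=\exp(-r')\exp(r)g$. The matrices $g^TJg$ and $g'^TJg'$ have determinant one and entries $O(R^4)$, and they differ by $O(\rho R^4)$. By Lemma~\ref{lem:height} they become integral matrices $Q,Q'$ after multiplication by scalars of size $O(R^{20})$. The integers $Q_{ij}Q'_{kl}-Q_{kl}Q'_{ij}$ are thus $O(\rho R^{48})$, and they vanish if $C_1$ is large. Hence $g^TJg=g'^TJg'$, that is, $\exp(-r')\exp(r)\in H$. As $r$ and $r'$ are small, this forces $r=r'$, and then $x=x'$.
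\end{proof}

Finally we state the decoupling theorem for the curve $\omega(t)=(t,t^2,t^3,t^4)$. It is due to Bourgain, Demeter and Guth~\cite{BDG}; see also~\cite{GLYZ}.

\begin{thm}\label{thm:BDG}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $\Lambda$ be a power of $2$. For $0\le j<\Lambda$, let $F_j\in L^{20}(\R^4)$ have Fourier support in the $\Lambda^{-4}$-neighbourhood of $\omega([j/\Lambda,(j+1)/\Lambda])$. Then
\[
\Big\|\sum_jF_j\Big\|_{L^{20}(\R^4)}\le C_\eps\Lambda^\eps\Big(\sum_j\|F_j\|_{L^{20}(\R^4)}^2\Big)^{1/2}.
\]
\end{thm}

\section{Almost invariance from a mean value estimate}\label{sec:inv}

The goal of this section is Proposition~\ref{prop:lie}, which says that the measures $\mu_Y$ nearly annihilate all derivatives. Throughout, $f\in\mathcal B$.

\medskip
\textbf{Twisted unipotent integrals.}
Let $q$ be a real polynomial of degree at most $4$, and let $\|q\|$ be the largest absolute value of its coefficients. For $L\ge1$ put
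\[
r_L(q)=\sum_{k=0}^4L^{-k}q^{(k)}(0)Z_k,\qquad
S_L^qf(x)=\int_0^Lf\big(\exp(q(s/L)Z)\,u_sx\big)\,ds .
\]
We write $S_L$ for $S_L^0$.

\begin{lem}\label{lem:shear}
For all $x\in X$ and $L\ge1$,
\[
|S_Lf(\exp(r_L(q))x)-S_L^qf(x)|\ll(1+\|q\|)^3\|f\|_{C^1}.
\]
In particular, $\|S_L^qf\|_{20}=\|S_Lf\|_{20}+O\big((1+\|q\|)^3\|f\|_{C^1}\big)$.
\end{lem}

\begin{proof}
For $0\le s\le L$ we have
\[
\Ad(u_s)r_L(q)=\sum_kL^{-k}q^{(k)}(s/L)Z_k=W+E,
\]
where $W=q(s/L)Z$ and $\|E\|\ll\|q\|/L$. The path $c(t)=\exp(tW)\exp(-t(W+E))$ satisfies $c'(t)c(t)^{-1}=-\Ad(\exp tW)E$. Since $(\operatorname{ad}Z)^3=0$,
\[
d(\exp W,\exp(W+E))=d(c(1),e)\ll(1+\|W\|)^2\|E\|\ll(1+\|q\|)^3/L.
\]
Now use $u_s\exp(r_L(q))=\exp(W+E)u_s$ and integrate over $s$. The second assertion follows because $m$ is an invariant probability measure.
\end{proof}

\textbf{The twentieth moment.}
For a Schwartz function $\eta$ on $\R$, define
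\[
\eta*f(x)=\int\eta(\tau)f(\exp(-\tau Z)x)\,d\tau .
\]
As $\|\Ad(\exp\tau Z)\|\ll1+\tau^2$, we have $\eta*f\in\mathcal B$ and $\|\eta*f\|_{C^1}\ll_\eta\|f\|_{C^1}$. For every $x$, the bounded function $\tau\mapsto\eta*f(\exp(\tau Z)x)$ has Fourier support in $\operatorname{supp}\hat\eta$, where $\hat\eta(\xi)=\int\eta(\tau)e^{-2\pi i\tau\xi}d\tau$. Let $\mathcal E$ be the set of those $\eta$ for which $\hat\eta$ is supported in $\{1/2\le|\xi|\le2\}$.

\begin{prop}\label{prop:mean}
For $\eta\in\mathcal E$, $\eps>0$ and $L\ge1$,
\[
\|S_L(\eta*f)\|_{20}\ll_{\eta,\eps}L^{1/2+\eps}\|f\|_{C^1}.
\]
\end{prop}

\begin{proof}
Fix a power of two $\Lambda\ge8$ with $C_\eps\le\Lambda^\eps$. Constants in this proof may depend on $\Lambda$. By a partition of unity we may assume that $\hat\eta$ is supported within $\Lambda^{-5}$ of a point $\xi$ with $1/2\le|\xi|\le2$. Put $f_1=\eta*f$ and $A(L)=\|S_Lf_1\|_{20}$. We claim that for $L\ge\Lambda$
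\begin{equation}\label{eq:rec}
A(L)\le\Lambda^{1/2+2\eps}A(L/\Lambda)+O(\|f_1\|_{C^1}).
\end{equation}
Since $A(L)\le\Lambda\|f_1\|_\infty$ for $L\le\Lambda$, iteration of~\eqref{eq:rec} gives $A(L)\ll L^{1/2+2\eps}\|f_1\|_{C^1}$, which suffices.

For $y\in\R^4$ let $q_y(t)=y\cdot\omega(t)$. Put $L'=L/\Lambda$, and write $S_L^{q_y}f_1(x)=\sum_{0\le j<\Lambda}F_j(y,x)$, where
\[
F_j(y,x)=\int_{jL'}^{(j+1)L'}f_1\big(\exp(y\cdot\omega(s/L)\,Z)\,u_sx\big)\,ds .
\]
Let $w\ne0$ be a Schwartz function on $\R^4$ with Fourier support in the ball of radius $\Lambda^{-5}$ about the origin. For fixed $x$ and $s$, the integrand has Fourier support, as a function of $y$, in $(\operatorname{supp}\hat\eta)\cdot\omega(s/L)$. Hence $wF_j(\cdot,x)$ has Fourier support within $3\Lambda^{-5}$ of $\xi\,\omega([j/\Lambda,(j+1)/\Lambda])$.

After dilating $y$ by $\xi$, Theorem~\ref{thm:BDG} applies for each $x$. Take $L^{20}$ norms in $x$ and use Minkowski's inequality. With norms in $L^{20}(\R^4\times X)$, we get
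\begin{equation}\label{eq:dec}
\|w\,S_L^{q_y}f_1\|\le\Lambda^{2\eps}\Big(\sum_j\|wF_j\|^2\Big)^{1/2}.
\end{equation}

By Lemma~\ref{lem:shear} and the rapid decay of $w$, the left side is
\[
\|w\|_{L^{20}}A(L)+O(\|f_1\|_{C^1}).
\]
On the other hand $F_j(y,x)=S_{L'}^{q}f_1(u_{jL'}x)$, where $q(t)=q_y((j+t)/\Lambda)$ satisfies $\|q\|\ll|y|$. So the same lemma gives
\[
\|wF_j\|=\|w\|_{L^{20}}A(L')+O(\|f_1\|_{C^1}).
\]
Substituting in~\eqref{eq:dec} proves~\eqref{eq:rec}.
\end{proof}

\textbf{The contribution of closed orbits.}
For numbers $c_Y$ indexed by the orbits in $\A$, let
\[
\|c_Y\|_\A=\Big(\sum_{Y\subset\A}\vol(Y)|c_Y|^{20}\Big)^{1/20}.
\]
This is a norm. Put $M_*=M+2$, so that $M_*\asymp M$.

\begin{prop}\label{prop:unit}
For $\eta\in\mathcal E$ and $\eps>0$ we have $\|\mu_Y(\eta*f)\|_\A\ll_{\eta,\eps}M^\eps\|f\|_{C^1}$.
\end{prop}

\begin{proof}
Assume that $\|f\|_{C^1}=1$. Let $q$ be uniformly distributed among the polynomials of degree at most $4$ with $\|q\|\le1/100$. Let $t$ be uniform in $[0,1]$ and independent of $q$. The law $\nu$ of $-q(t)$ is supported in $[-1/20,1/20]$, so $\hat\nu$ is smooth and has no zero in $[-2,2]$. Define $\eta_1\in\mathcal E$ by $\hat\eta_1=\hat\eta/\hat\nu$, and put $f_1=\eta_1*f$. Then
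\begin{equation}\label{eq:nu}
\eta*f(x)=\E_{q,t}\,f_1(\exp(q(t)Z)x).
\end{equation}

Let $L\ge1$, $a=a_{\log L}$ and $F=L^{-1}(S_Lf_1)^a$. We have $\Ad(a)\big(L^{-2}r_1(q)\big)=r_L(q)$. So Lemma~\ref{lem:shear} gives
\[
F\big(\exp(L^{-2}r_1(q))x\big)=L^{-1}S_L^qf_1(ax)+O(L^{-1}).
\]
Integrate against $\mu_Y$, which is invariant under $u_sa$, and average over $q$. By~\eqref{eq:nu} the right side becomes $\mu_Y(\eta*f)+O(L^{-1})$. Since $F$ is bounded uniformly in $L$, \eqref{eq:nondiv} gives
\begin{equation}\label{eq:rep}
\mu_Y(\eta*f)=\E_q\int_{Y\cap\Sf(R)}F\big(\exp(L^{-2}r_1(q))x\big)\,d\mu_Y(x)+O(L^{-1}+R^{-\kappa}).
\end{equation}

The vector $L^{-2}r_1(q)$ is uniformly distributed in a box in $\rf$ of volume $\asymp L^{-10}$, and has norm $O(L^{-2})$. Take $R=M_*^{1/\kappa}$, and let $L$ be a large constant multiple of $R^{C_1}$. Raise~\eqref{eq:rep} to the twentieth power, use H\"older's inequality, multiply by $\vol(Y)$ and sum over $Y$. By Lemma~\ref{lem:thick} and Proposition~\ref{prop:mean},
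\[
\|\mu_Y(\eta*f)\|_\A^{20}\ll L^{10}\|F\|_{20}^{20}+M\,M_*^{-20}\ll L^{10}L^{-10+20\eps}+1 .
\]
As $L\ll M^{O(1)}$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{prop}\label{prop:lie}
For $W\in\gf$ and $\eps>0$ we have $\|\mu_Y(Wf)\|_\A\ll_\eps M^\eps\|W\|\,\|f\|_{C^4}$.
\end{prop}

\begin{proof}
If $W\in\hf$, then $\mu_Y(Wf)=0$. If $W=\Ad(h)Z$ with $h\in H$, then $\mu_Y(Wf)=\mu_Y(Z(f^h))$. Finitely many such vectors span $\rf$, so it is enough to treat $W=Z$.

Write $\eta_\lambda(\tau)=\lambda\eta(\lambda\tau)$. If $a=a_t$ with $e^{2t}=1/\lambda$, then $(\eta_\lambda*f)^a=\eta*(f^a)$ and $\|\Ad(a)\|\ll\max(\lambda,\lambda^{-1})$. Since $\mu_Y$ is $a$-invariant, Proposition~\ref{prop:unit} gives, for $\eta\in\mathcal E$,
\begin{equation}\label{eq:scaled}
\|\mu_Y(\eta_\lambda*f)\|_\A\ll M^\eps\max(\lambda,\lambda^{-1})\|f\|_{C^1}.
\end{equation}

Choose $\phi$ with $\hat\phi$ smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi=\phi-\phi_{1/2}\in\mathcal E$. Let $\lambda_0\le1$ be a power of two with $\lambda_0\asymp1/M_*$. Then, with uniform convergence,
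\[
Zf=\phi_{\lambda_0}*Zf+\sum_{\lambda=2^j>\lambda_0}\psi_\lambda*Zf .
\]
The first term equals $\lambda_0(\phi')_{\lambda_0}*f$, so it is $O(\|f\|_\infty/M_*)$.

For $\lambda\le1$ we use $\psi_\lambda*Zf=\lambda(\psi')_\lambda*f$. By~\eqref{eq:scaled}, each of these $O(\log M_*)$ terms contributes $O(M^\eps\|f\|_{C^1})$.

For $\lambda>1$ write $\psi=\eta''$ with $\eta\in\mathcal E$. Then $\psi_\lambda*Zf=\lambda^{-2}\eta_\lambda*Z^3f$, which contributes $O(\lambda^{-1}M^\eps\|f\|_{C^4})$. Summing over $\lambda$ completes the proof.
\end{proof}

\begin{rem}\label{rem:sharp}
Proposition~\ref{prop:mean} is false if $20$ is replaced by any $\sigma>20$. Otherwise, for a fixed orbit $Y$ and fixed $R$, the integral in~\eqref{eq:rep} would be $O(L^{10/\sigma-1/2+\eps})$. Letting $L\to\infty$ and then $R\to\infty$ would give $\mu_Y(\eta*f)=0$ for all $\eta\in\mathcal E$ and all $f$. By the last proof, with $\lambda_0\to0$, the measure $\mu_Y$ would be $G$-invariant.
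\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textbf{From almost invariance to the Haar measure.}
We follow the scheme of~\cite[\S15]{EMV} and~\cite[\S4]{Mo}, in which a convolution operator is iterated. We take its kernel to be smooth. The norms of the iterates then stay bounded, and no part of the exponent is lost.

\begin{prop}\label{prop:haar}
For $f\in\mathcal B$ and $\eps>0$ we have $\|\mu_Y(f)-m(f)\|_\A\ll_\eps M^\eps\|f\|_{C^4}$.
\end{prop}

\begin{proof}
Let $\chi$ be a smooth symmetric probability density on $G$, positive at $e$ and supported in $\{\exp W:\|W\|\le1\}$. Put $\mathcal Tf=\int\chi(g)f^g\,dg$. Since $G$ has property (T), the operator $\mathcal T$ has norm $\theta<1$ on the functions of mean zero in $L^2(X)$. Derivatives of $\mathcal Tf$ can be moved onto $\chi$. Therefore
\begin{equation}\label{eq:smooth}
\|\mathcal T^jf\|_{C^4}\ll\|f\|_\infty\quad\text{uniformly in }j\ge1,
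\end{equation}
and, by~\eqref{eq:sob},
\begin{equation}\label{eq:gap}
|\mathcal T^nf(x)-m(f)|\ll\alpha_1(x)^3\theta^{n-1}\|f\|_\infty .
\end{equation}

We have $f^{\exp W}-f=\int_0^1W(f^{\exp\tau W})\,d\tau$. So Proposition~\ref{prop:lie} gives
\[
\|\mu_Y(\mathcal Tf-f)\|_\A\ll M^\eps\|f\|_{C^4}.
\]
Apply this to $f,\mathcal Tf,\dots,\mathcal T^{n-1}f$ and use~\eqref{eq:smooth}. We obtain
\[
\|\mu_Y(\mathcal T^nf)-\mu_Y(f)\|_\A\ll nM^\eps\|f\|_{C^4}.
\]
By~\eqref{eq:gap} and~\eqref{eq:nondiv},
\[
|\mu_Y(\mathcal T^nf)-m(f)|\ll(R^3\theta^{n-1}+R^{-\kappa})\|f\|_\infty .
\]
For $R=M_*^{1/\kappa}$ and a suitable $n\asymp\log M_*$ this is $O(\|f\|_\infty/M_*)$. The proposition follows.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:main}.}
It remains to make the estimate uniform in $f$. Choose real functions $e_i\in C_c^\infty(X)$ which form an orthonormal basis of the completion with respect to $\Sob_{20}$. Then
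\[
\Delta(Y)^2=\sum_i|\mu_Y(e_i)-m(e_i)|^2 .
\]
Let $f=\sum_{i\le n}\pm e_i$, with independent uniform signs. By Jensen's inequality,
\[
\Big(\sum_{i\le n}|\mu_Y(e_i)-m(e_i)|^2\Big)^{10}\le\E\,|\mu_Y(f)-m(f)|^{20}.
\]
By the Kahane--Khintchine inequality and~\eqref{eq:trace},
\[
\E\,\|f\|_{C^4}^{20}\ll\E\,\Sob_9(f)^{20}\ll\Big(\sum_i\Sob_9(e_i)^2\Big)^{10}\ll1 .
\]
Multiply the first of these two inequalities by $\vol(Y)$, sum over $Y\subset\A$, and apply Proposition~\ref{prop:haar}. Letting $n\to\infty$ gives~\eqref{eq:main}.

The orbit of least discrepancy in $\A$ satisfies $M\Delta(Y)^{20}\ll M^\eps$, which proves (i). For (ii), apply~\eqref{eq:main} to any finite union of orbits with $\Delta(Y)\ge t$. It shows that all such orbits together have volume $O(t^{-20/(1-\eps)})$. Since $\Delta(Y)\ll1$, summation over dyadic $t$ proves (ii). \qed

\section{Orbits which equidistribute slowly}\label{sec:lower}

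Let $Y_0=H\Z^3$, $\mu_0=\mu_{Y_0}$ and $\Gamma_0=H\cap\Gamma$. For an odd prime $p$ consider the Hecke operator
\[
T_pf(x)=\frac1{p^2+p+1}\sum_{x'\supset x,\ [x':x]=p}f(p^{1/3}x').
\]
It commutes with the action of $G$. On the functions of mean zero in $L^2(X)$ its norm is $O_\eps(p^{-1/2+\eps})$, by Clozel, Oh and Ullmo~\cite{COU}. We show that $\mu_0(T_pf)$ can nevertheless be as large as $p^{-1/3}$.

\begin{lem}\label{lem:hecke}
There are pairwise disjoint finite families $\A_p$ of closed orbits, all of volume $\asymp p^2$, and weights $w_Y\ge0$ with $\sum_{Y\in\A_p}w_Y\le1$, such that
\[
\mu_0(T_pf)=\sum_{Y\in\A_p}w_Y\mu_Y(f)+O(\|f\|_\infty/p).
\]
\end{lem}

\begin{proof}
The lattices containing $\Z^3$ with index $p$ are $x_\ell=\Z^3+\Z v/p$, where $\ell=\F_pv$ runs over the lines in $\F_p^3$. The $p+1$ isotropic lines give the error term.

If $p\nmid B(v)$, then $\Z^3=\{z\in x_\ell:B(z)\in\Z\}$. So the stabilizer of $x_\ell$ in $H$ is the stabilizer of $\ell$ in $\Gamma_0$. A $\Gamma_0$-orbit $\mathcal O$ of such lines therefore gives a closed orbit $Y=Hp^{1/3}x_\ell$ of volume $|\mathcal O|\vol(Y_0)$. By unfolding, its contribution to $\mu_0(T_pf)$ is $|\mathcal O|\mu_Y(f)/(p^2+p+1)$.

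The elements $u_2$ and $Ju_2J$ of $\Gamma_0$ generate, modulo $p$, the image of $\SL_2(\F_p)$ in $\SO(B)(\F_p)$. This image has order $\asymp p^3$. The stabilizer of a non-isotropic line has order at most $2(p+1)$. Hence $|\mathcal O|\asymp p^2$.

Finally, the values of $B$ on any lattice in $Y$ generate the group $p^{-4/3}\Z$. So different primes give different orbits.
\end{proof}

\begin{prop}\label{prop:bias}
There are $f\in C_c^\infty(X)$ with $m(f)=0$, and $c\ne0$, such that
\[
\mu_0(T_pf)=(c+o(1))\,p^{-1/3}\qquad(p\to\infty).
\]
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(X)$ be $\SO(3)$-invariant, with $m(f)=0$. Implied constants may depend on $f$. Let $N$ be the group of upper triangular unipotent matrices. For a function $\Phi$ on $X$ and a positive diagonal matrix $d\in G$, put
\[
\Phi_N(d)=\int_{N/N(\Z)}\Phi(dn\Z^3)\,dn .
\]
The lattices having $(r,0,0)$ as a primitive vector form a finite volume homogeneous space of $\SL_2(\R)\ltimes\R^2$. Let $f_P(r)$ be the mean of $f$ over this space.

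\emph{Step 1: the choice of $f$.}
Unfolding, as in Siegel's mean value theorem, gives
\[
\int_Xf(x)\sum_{v\in x\text{ primitive},\ |v|\le R}|v|^{-2}\,dm(x)=c_0\int_0^Rf_P(r)\,dr,\qquad c_0=\frac{4\pi}{\zeta(3)}.
\]
By Landau's lattice point estimate and M\"obius inversion, the number of primitive $v\in x$ with $|v|\le R$ is $c_0R^3/3+O(R^{3/2})$, uniformly for $x$ in a compact set. By partial summation the inner sum above is
\[
c_0R+\zeta_x(2)/\zeta(2)+O(R^{-1/2}),
\]
where $\zeta_x(s)$ is the analytic continuation of $\sum_{v\in x\setminus0}|v|^{-s}$. As $m(f)=0$, we deduce that
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}\int_0^Rf_P(r)\,dr=\frac1{c_0\zeta(2)}\int_Xf(x)\zeta_x(2)\,dm(x).
\end{equation}
Put $\vartheta_x(t)=\sum_{v\in x\setminus0}e^{-\pi t|v|^2}$, and let $x^*$ be the dual lattice. Riemann's formula reads
\[
\pi^{-1}\zeta_x(2)=\int_1^\infty\vartheta_x(t)\,dt+\int_1^\infty\vartheta_{x^*}(t)\,t^{-1/2}dt-3 .
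\]
So $\zeta_x(2)$ is continuous, $\SO(3)$-invariant and unbounded, hence nonconstant. We may therefore fix $f$ such that the limit~\eqref{eq:limit} is not zero.

\emph{Step 2: reduction to the cusps.}
Since $B$ is isotropic, $Y_0$ is the union of a compact set and a finite positive number of cusps. By reduction theory, each cusp consists of points
\[
x=k\,d_y\,n\,\Z^3,\qquad d_y=\diag(y^{-1},b,y/b),\quad y\ge y_0,\quad k\in\SO(3),\quad n\in N,
\]
where $b>0$ depends only on the cusp. The image of $\mu_0$ on the cusp under $x\mapsto y$ is a positive multiple of $y^{-2}dy$, and $\alpha_1(x)\asymp y$.

Put $\Phi=T_pf$ and $y_1=p^{1/40}$. By~\eqref{eq:sob} and the bound for $T_p$, we have $|\Phi(x)|\ll\alpha_1(x)^3p^{-1/2+\eps}$. Hence the compact set and the parts $y\le y_1$ of the cusps contribute $O(p^{-2/5})$ to $\mu_0(\Phi)$.

Let $y\ge y_1$. The function $\Phi$ is $\SO(3)$-invariant, $\|\Phi\|_{C^j}\le\|f\|_{C^j}$, and $\Ad(d_y)$ has norm $O(1/y)$ on the Lie algebra of $N$. So the derivatives of order $j$ of $n\mapsto\Phi(d_yn\Z^3)$ are $O_j(y^{-j})$. On the compact manifold $N/N(\Z)$, a function of mean zero is bounded by a constant times the supremum of its first derivatives, and these again have mean zero. Using this $40$ times, we get
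\begin{equation}\label{eq:const}
\Phi(x)=\Phi_N(d_y)+O(1/p).
\end{equation}

\emph{Step 3: the constant term.}
Let $d'=\diag(1,1,1/p)$. Exactly $p^2$ of the lattices $x_\ell$ have the form $n'd'\Z^3$, with $n'$ running over $N(\Z)/d'N(\Z)d'^{-1}$. The other $p+1$ lattices contribute $O(1/p)$ to $\Phi$. Unfolding the sum over $n'$ gives
\begin{equation}\label{eq:heckeconst}
\Phi_N(d_y)=f_N\big(\diag(p^{1/3}/y,\ bp^{1/3},\ yp^{-2/3}/b)\big)+O(1/p).
\end{equation}

We claim that for $d_2\ge d_3$, uniformly in $r$,
\begin{equation}\label{eq:horo}
f_N(\diag(r,d_2,d_3))=f_P(r)+O\big((d_3/d_2)^{1/2}\big).
\end{equation}
Let $N_1=\{n\in N:n_{23}=0\}$, and for $g\in\SL_2(\R)$ put
\[
\varphi_r(g)=\int_{N_1/N_1(\Z)}f\big(\diag(r,r^{-1/2}g)\,n\,\Z^3\big)\,dn .
\]
This is a function on the modular surface with mean $f_P(r)$, and its derivatives are bounded uniformly in $r$. The left side of~\eqref{eq:horo} is its mean over the closed horocycle of length $T=d_2/d_3$. By the spectral decomposition of the modular surface, that mean differs from $f_P(r)$ by $O\big(T^{-1/2}(\|\varphi_r\|_2+\|\nabla^2\varphi_r\|_2)\big)$, where $\nabla^2$ is the Laplacian; see~\cite{Sa}. This proves~\eqref{eq:horo}.

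Since $f$ has compact support, both $f_N(\diag(r,d_2,d_3))$ and $f_P(r)$ vanish for small $r$. So we need~\eqref{eq:horo} only for $y\ll p^{1/3}$, where $d_2/d_3=b^2p/y\ge1$ for large $p$. Combining~\eqref{eq:const}, \eqref{eq:heckeconst} and~\eqref{eq:horo}, we find for all $y\ge y_1$ that
\[
\Phi(x)=f_P(p^{1/3}/y)+O\big((y/p)^{1/2}\big).
\]
The error contributes $O(p^{-1/2})$ to $\mu_0(\Phi)$. Hence, for a constant $c_1>0$,
\[
\mu_0(\Phi)=c_1\int_{y_1}^\infty f_P(p^{1/3}/y)\frac{dy}{y^2}+O(p^{-2/5})
=c_1p^{-1/3}\int_0^{p^{1/3}/y_1}f_P(r)\,dr+O(p^{-2/5}).
\]
By Step 1 the last integral has a nonzero limit.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:lower}.}
Take $f$ as in Proposition~\ref{prop:bias}. By Lemma~\ref{lem:hecke}, for each large $p$ some $Y_p\in\A_p$ satisfies
\[
|\mu_{Y_p}(f)-m(f)|\gg p^{-1/3}\asymp\vol(Y_p)^{-1/6}.
\]
This rules out $\delta>1/6$ for single orbits. It also gives
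\[
\sum_p\vol(Y_p)\Delta(Y_p)^9\gg\sum_p\frac1p=\infty .
\]
Finally, let $\A$ be the union of the $Y_p$ with $P\le p\le2P$. Then $M\asymp P^3/\log P$, and every orbit $Y$ in $\A$ satisfies
\[
|\mu_Y(f)-m(f)|\gg P^{-1/3}\gg(M\log M)^{-1/9}.
\]
As $f$ is fixed, \eqref{eq:rate} fails for $\delta>1/9$, whichever norm is used. \qed

\end{document}
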